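# A short proof of Gaussian and bootstrap approximation for suprema over Harris recurrent Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Ciolek proved a Gaussian approximation for the supremum of the empirical process of a Harris recurrent Markov chain over a VC type class. We give a short proof of a stronger statement. Beyond the standard regeneration structure, it uses only Bernstein's inequality, Dudley's entropy bound and symmetrization. No high-dimensional central limit theorem is quoted. One argument covers every minorization order $m$, and for $m>1$ it improves the rate from $n^{-1/6}$ to $n^{-1/4}$. We also give a short proof of the companion bootstrap theorem.

## 1. Introduction

### Setting

Let $(X_t)_{t\ge0}$ be an aperiodic Harris recurrent chain with invariant law $\pi$. Suppose $P^m(x,\cdot)\ge\theta\nu$ for $x\in S$, where $\nu(S)=1$. Nummelin splitting gives regeneration times $0<T_0<T_1<\cdots$. Put $T_{-1}=0$ and regard each block as a counting measure:
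$$B_i(h)=\sum_{T_{i-1}\le t<T_i}h(X_t),\qquad \ell_i=B_i(1),\qquad \beta=\mathbb E\ell_1 .$$
We use the standard facts that $(B_i)_{i\ge1}$ is stationary and one-dependent, that it is independent if $m=1$, and that $\mathbb EB_1(h)=\beta\,\pi h$ [MT, Theorems 10.0.1 and 17.3.1]. One-dependence implies that subfamilies whose index sets are at distance at least 2 are independent.

Let $\mathcal F$ be a class of functions with finite measurable envelope $F$. Write $f^\circ=f-\pi f$ and
$$\mathbb G_n(f)=n^{-1/2}\sum_{t<n}f^\circ(X_t),$$
$$\Sigma(f,g)=\beta^{-1}\mathbb E\big[B_1(f^\circ)B_1(g^\circ)+B_1(f^\circ)B_2(g^\circ)+B_2(f^\circ)B_1(g^\circ)\big].$$
The following is Assumption 2.2 of [CC]. The class and the numbers $\mathsf A\ge4$, $\mathsf V\ge1$, $D\ge1$ may depend on $n$.

- **(A1)** Every $f\in\mathcal F$ is the pointwise limit of a sequence from a fixed countable subclass.
- **(A2)** For every finitely supported probability $\mu$ and $0<u\le1$, the class $\mathcal F$ is covered by at most $(\mathsf A/u)^{\mathsf V}$ balls of radius $u\|F\|_{L^2(\mu)}$ in $L^2(\mu)$.
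- **(A3)** $\|\ell_0\|_{\psi_1},\|\ell_1\|_{\psi_1}\le\kappa$; $\ \|B_1(F)\|_{\psi_1}\le D$; $\ \mathbb EB_0(F)\le D$; and $\beta\,\Sigma(f,f)\ge\underline\sigma^2>0$ for all $f\in\mathcal F$.

In the notation of [CC], $\ell_0=m(\sigma_{\check\alpha}+1)$ and $\ell_1$ is distributed as $m\tau_{\check\alpha}$. So $\kappa$ depends only on $m$ and the $\psi_1$-norms of these two stopping times. Note that $1\le\beta\le\kappa$. Define
$$K=\mathsf V\log(\mathsf A\vee n),\qquad r=\frac{DK^{5/4}}{n^{1/4}},\qquad \rho(U,U')=\sup_t|\mathbb P(U\le t)-\mathbb P(U'\le t)|.$$

**Theorem 1.** *Under (A1)–(A3), for every $m\ge1$, there is a centered Gaussian process $G$ with covariance $\Sigma$, tight in $\ell^\infty(\mathcal F)$, such that*
$$\rho\Big(\sup_{\mathcal F}\mathbb G_n,\ \sup_{\mathcal F}G\Big)\le Cr,$$
*where $C$ depends only on $\kappa$ and $\underline\sigma$.*

### Previous results

Choi and Ciolek [CC, Theorem 2.3] bound the same distance by $C(\eta_n+\xi_n)$. Here $\eta_n=r$ if $m=1$, and $\eta_n=m^{2/3}DK^{7/6}n^{-1/6}$ if $m>1$. The second term is
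$$\xi_n=\delta_n\sqrt K+\frac{DK}{\delta_n\sqrt n}+e^{-cn^{\underline\gamma\wedge(\underline c/2)}},$$
for constants $\underline c,\underline\gamma>0$ and sequences $M_n\ge n^{\underline\gamma/2}$, $\delta_n\ge n^{\underline c}M_n^{1/2}DKn^{-1/4}$. Every admissible choice has $\xi_n\ge\delta_n\sqrt K\ge r$. Hence Theorem 1 contains their theorem, with the same dependence of the constant.

Theirs is the only proof I know of. It quotes two high-dimensional central limit theorems: [CCKK22] for $m=1$ and [CCW] for $m>1$. It also uses a Gaussian comparison theorem, the local maximal inequality of [CCK14], Adamczak's extension of Talagrand's inequality [A], and the Montgomery-Smith inequality.

For independent vectors with arbitrary covariance, near-$n^{-1/2}$ rates are now known [CCKK26]. For one-dependent vectors with arbitrary covariance, the best rate I know of is the $n^{-1/6}$ of [CCW]. The faster rates in [FK, BKR] assume nondegeneracy.

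### What is new

Two short arguments replace the results quoted in [CC].

1. **A direct central limit theorem for one-dependent vectors** (Proposition 5), with rate $n^{-1/4}$. In Stein's identity, the trapezoid rule over neighbors at distance at most *two* leaves no third-order term. No truncation, induction, blocking or exchangeable pair is needed.
2. **Discretization in $L^1(\pi)$, done before the block decomposition.** The error is then a sum of nonnegative terms, and one symmetrization bounds it. What remains is finite-dimensional, so a union bound handles the random number of blocks.

Several ingredients are borrowed ideas, and all of these are proved below. The smoothing in Lemma 4 follows [CCKK22]. For independent summands, fourth-order remainders were obtained from exchangeable pairs in [FK, CCKK22], and [CCKK26] presents this as a trapezoidal identity. Nested neighborhoods are standard in Stein's method [CS]. The symmetrization is of the "offset" type in [LRS]. Viewing blocks as measures in covering arguments appears in [BP, CC].

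Section 4 proves the bootstrap theorem of [CC]. It is not needed for Theorem 1.

### Textbook tools

*Bernstein's inequality* [BLM]. If $Y_1,\dots,Y_s$ are independent and centered with $\|Y_i\|_{\psi_1}\le b$, then $\mathbb P\{|\sum Y_i|>Cb(\sqrt{sx}+x)\}\le2e^{-x}$ for $x>0$.

*Dudley's bound* [VW, Section 2.2]. Let $N(u)$ be the covering numbers for the canonical distance of a centered Gaussian process. If $\sqrt{\log N(u)}$ is integrable, the process has a tight version with uniformly continuous paths. Its expected modulus of continuity at scale $a$ is at most $C\int_0^a\sqrt{\log (2N(u))}\,du$.

## 2. A central limit theorem for one-dependent vectors

In this section constants are absolute, vectors lie in $\mathbb R^d$, and $L\ge\log(ed)$. We write $\max x$ for the largest coordinate of $x$, and $|x|$ for the largest absolute entry of a vector or matrix. For smooth $\phi$, let $\phi^{(s)}(x)[T]$ be the contraction of the $s$-th derivative with the tensor $T$, and put
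$$\|\phi^{(s)}\|=\sup_x\sum_{j_1,\dots,j_s}|\partial_{j_1}\cdots\partial_{j_s}\phi(x)|.$$

We begin with Nazarov's inequality [N], proved by the monotonicity argument of [CCK15].

**Lemma 2.** *If $Z$ is Gaussian, with any mean and $\operatorname{Var}Z_j\ge\sigma^2$ for all $j$, then $\mathbb P(|\max Z-t|\le\delta)\le C\delta\sqrt L/\sigma$.*

*Proof.* The event implies $|M|\le\delta/\sigma$, where
$$M=\max_j\frac{Z_j-t}{\sqrt{\operatorname{Var}Z_j}}=\max_j(Y_j-y_j)$$
with $Y_j$ standard normal and $y_j$ constant. Let $j^*$ be the first maximizing index, and let $p_j(z)=\mathbb P(j^*=j\mid Y_j=z)$. The regression coefficient of each $Y_l$ on $Y_j$ is at most 1, so $p_j$ is nondecreasing.

The density of $M$ at $u$ is $\sum_j\varphi(z_j)p_j(z_j)$, where $z_j=u+y_j$ and $\varphi$ is the normal density. The terms with $z_j>\sqrt{2L}$ sum to at most 1. By the Mills ratio bound, every other term is at most
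$$(1+\sqrt{2L})\,\mathbb P(Y_j>z_j)\,p_j(z_j)\le(1+\sqrt{2L})\,\mathbb P(j^*=j).$$
So the density is at most $2+\sqrt{2L}$. ∎

The next statement is immediate.

**Corollary 3.** *For such $Z$ and any random variables $U,U'$,*
$$\rho(U',\max Z)\le\rho(U,\max Z)+\mathbb P(|U-U'|>\delta)+C\delta\sqrt L/\sigma .$$

For the rest of this section, $Z\sim\mathcal N(0,\Sigma)$, where $\Sigma$ is any covariance matrix with all $\Sigma_{jj}\ge\sigma^2$.

**Lemma 4.** *Let $W$ be an integrable random vector such that, for every smooth $\phi$ with bounded derivatives,*
$$\big|\mathbb E\{\phi'(W)[W]-\phi''(W)[\Sigma]\}\big|\le a\|\phi''\|+b\|\phi^{(4)}\|.\tag{1}$$
*Then $\rho(\max W,\max Z)\le C\sigma^{-1}(a^{1/2}L+b^{1/4}L^{5/4})$.*

*Proof.* Fix $t$ and $\delta>0$. Let $\lambda=L/\delta$ and $h(x)=\lambda^{-1}\log\sum_je^{\lambda x_j}$, so that $0\le h(x)-\max x\le\delta$. The derivatives $w_j=\partial_jh$ are nonnegative, sum to 1, and satisfy $\partial_lw_j=\lambda(1_{j=l}w_j-w_jw_l)$. Hence $\|h^{(s)}\|\le C\lambda^{s-1}$ for $1\le s\le4$.

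Fix a smooth $g_0:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,0]$ and to 0 on $[1,\infty)$. Put $g=g_0((h-t)/\delta)$. Then $g(x)=1$ if $\max x\le t-\delta$, and $g(x)=0$ if $\max x\ge t+\delta$. The chain rule gives $\|g^{(s)}\|\le CL^{s-1}\delta^{-s}$.

For $0<u<1$, let $\phi_u(x)=\mathbb Eg(\sqrt u\,x+\sqrt{1-u}\,Z)$. The derivatives of $g$ vanish outside $\{|\max x-t|\le\delta\}$, so Lemma 2 gives
$$\|\phi_u^{(s)}\|\le Cu^{s/2}\,\frac{L^{s-1}}{\delta^s}\cdot\frac{\delta\sqrt L}{\sigma\sqrt{1-u}}.$$
Differentiating in $u$ and using Gaussian integration by parts,
$$\mathbb Eg(W)-\mathbb Eg(Z)=\int_0^1\mathbb E\{\phi_u'(W)[W]-\phi_u''(W)[\Sigma]\}\,\frac{du}{2u}.$$
Apply (1), noting that $(1-u)^{-1/2}$ is integrable. Then use Lemma 2 to pass from $g$ to indicators. This gives
$$\rho(\max W,\max Z)\le\frac{C\delta\sqrt L}{\sigma}\Big(1+\frac{aL}{\delta^2}+\frac{bL^3}{\delta^4}\Big).$$
Let $\delta\downarrow(aL)^{1/2}+(bL^3)^{1/4}$. ∎

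**Proposition 5.** *Let $\xi_1,\dots,\xi_k$ be centered one-dependent random vectors. Put $W=\sum_i\xi_i$, $\Lambda=\sum_i\mathbb E|\xi_i|^4<\infty$ and $\Delta=|\operatorname{Cov}W-\Sigma|$. Then*
$$\rho(\max W,\max Z)\le C\sigma^{-1}\big(\Lambda^{1/4}L^{5/4}+\Delta^{1/2}L\big).$$

*Proof.* Fix $i$ and write
$$U_s=\sum_{|j-i|\le s}\xi_j,\qquad W_s=W-U_s,\qquad Q_i=\xi_iU_2^\top .$$
Let $\approx$ denote equality up to an error $C\|\phi^{(4)}\|\sum_{|j-i|\le3}\mathbb E|\xi_j|^4$.

The vector $\xi_i$ is centered and independent of $W_2$. Therefore
$$\mathbb E\phi'(W)[\xi_i]=\mathbb E\int_0^1\phi''(W_2+uU_2)[Q_i]\,du\approx\tfrac12\mathbb E\phi''(W)[Q_i]+\tfrac12\mathbb E\phi''(W_2)[Q_i].$$
The last step is the trapezoid rule, whose error is at most $\|\phi^{(4)}\|\,|\xi_i|\,|U_2|^3$.

Next, $\xi_i$ is independent of $(W_2,U_2-U_1)$, and $(\xi_i,U_1)$ is independent of $W_2$. Hence
$$\mathbb E\phi''(W_2)[Q_i]=\mathbb E\phi''(W_2)[\xi_iU_1^\top]=\mathbb E\phi''(W_2)[\mathbb EQ_i].$$

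Finally, let $\psi(x)=\phi''(x)[\mathbb EQ_i]$. Then
$$|\psi(W)-\psi(W_2)-\psi'(W_3)[U_2]|\le\|\phi^{(4)}\|\,|\mathbb EQ_i|\,|U_2|\,(|U_2|+|U_3-U_2|).$$
Since $U_2$ is centered and independent of $W_3$, this gives $\mathbb E\psi(W_2)\approx\mathbb E\psi(W)$.

Combine the three steps and sum over $i$. With $Q=\sum_iQ_i$,
$$\Big|\mathbb E\phi'(W)[W]-\mathbb E\phi''(W)\big[\tfrac12(Q+\mathbb EQ)\big]\Big|\le C\Lambda\|\phi^{(4)}\|,\qquad \mathbb EQ=\operatorname{Cov}W.$$
The matrices $Q_i$ with $i$ in a fixed residue class mod 6 are independent. Symmetrize each class and apply the sub-Gaussian maximal inequality to the $d^2$ entries. This gives
$$\mathbb E|Q-\mathbb EQ|\le C\sqrt L\ \mathbb E\Big(\sum_i|Q_i|^2\Big)^{1/2}\le C\sqrt{L\Lambda}.$$
So (1) holds with $a=\Delta+C\sqrt{L\Lambda}$ and $b=C\Lambda$. Apply Lemma 4. ∎

## 3. Proof of Theorem 1

Constants now depend only on $\kappa$ and $\underline\sigma$. The construction of $G$ below works for every $n$. For the bound we may assume that $r$ is below a small constant, so that $n\ge\beta$ and $1\le\log n\le K\le n$. All errors are measured on the single scale
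$$\delta=DK^{3/4}n^{-1/4},\qquad\text{for which}\qquad \delta\sqrt K=r,\qquad \frac{DK\log n}{\sqrt n\,\delta}\le r.\tag{2}$$

We have $\pi F=\mathbb EB_1(F)/\beta\le D$. So the envelope $\bar F=F+\pi F$ of the centered functions satisfies
$$\|B_1(\bar F)\|_{\psi_1}\le CD,\qquad \mathbb E\max_{0\le i\le n}B_i(\bar F)\le CD\log n.\tag{3}$$

### Step 1. Nets and the Gaussian process

*Claim.* Let $\mu$ be $\pi$ or a finitely supported finite measure, and let $0<u\le1$. Then $\mathcal F$ contains a $2u\mu(F)$-net in $L^1(\mu)$ of size at most $(\mathsf A/u)^{\mathsf V}$.

For finitely supported $\mu$ with $\mu(F)>0$, apply (A2) to the normalization of $d\mu'=1_{F>0}\,d\mu/F$. If $f$ and $g$ lie in the same ball, Cauchy–Schwarz gives
$$\mu|f-g|\le\|f-g\|_{L^2(\mu')}\|F\|_{L^2(\mu')}\le2u\mu(F).$$
So a family whose pairwise $L^1(\mu)$ distances exceed $2u\mu(F)$ has at most $(\mathsf A/u)^{\mathsf V}$ members. The same holds for $\pi$: by the law of large numbers, a finite family separated for $\pi$ is separated for some empirical measure. A maximal separated family is a net. The case $\mu(F)=0$ is trivial, so the claim follows.

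For $f,g\in\mathcal F$, put $\|f-g\|_G^2=\Sigma(f-g,f-g)$ and $Y=B_1(f^\circ-g^\circ)$. Then
$$\|f-g\|_G^4\le9(\mathbb EY^2)^2\le9\,\mathbb E|Y|\ \mathbb E|Y|^3\le CD^3\,\pi|f-g|.$$
Thus $\mathcal F$ is covered by $(\mathsf A/u^4)^{\mathsf V}$ balls of $\|\cdot\|_G$-radius $CDu$. The kernel $\Sigma$ is positive semidefinite, being a limit of covariances of normalized block sums. Dudley's bound gives a tight, uniformly continuous version of $G$ with
$$\mathbb E\sup_{\|f-g\|_G\le CD/\sqrt n}|G(f)-G(g)|\le C'D\sqrt{K/n}.\tag{4}$$

By (A1) and dominated convergence, the suprema of $\mathbb G_n$ and $G$ are unchanged on passing to the countable subclass. The claim also holds for subclasses. So we may assume that $\mathcal F$ is countable.

Take $\mu=\pi$ and $u=n^{-2}$. We obtain $\mathcal F_0\subset\mathcal F$ and a map $f\mapsto f_0\in\mathcal F_0$ with
$$|\mathcal F_0|\le e^{3K},\qquad \pi|f-f_0|\le2D/n^2,\qquad \|f-f_0\|_G\le CD/\sqrt n.$$
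Let $M_0=\max_{\mathcal F_0}G$. By (4), Markov's inequality and Corollary 3 with $L=4K$,
$$\rho\big(\sup\nolimits_{\mathcal F}G,\,M_0\big)\le Cr.\tag{5}$$

### Step 2. Discretizing the empirical process

We show that
$$\Xi:=\sup_{f\in\mathcal F}\sum_{t<n}|f-f_0|(X_t)\qquad\text{satisfies}\qquad\mathbb E\,\Xi\le CDK\log n.\tag{6}$$
Let $h$ range over the functions $|f-f_0|$. Since $T_n\ge n$, we have $\Xi\le2B_0(F)+\sup_h\sum_{i=1}^nB_i(h)$. It suffices to treat the odd and the even indices separately, so the blocks in the sums below are independent.

Let $B_i'$ be independent copies of the blocks, and let $\omega_i$ be independent random signs. Write
$$B_i-3B_i'=2(B_i-B_i')-(B_i+B_i').$$
By Jensen's inequality, and then by swapping $B_i$ with $B_i'$ whenever $\omega_i=-1$,
$$\mathbb E\sup_h\sum_i\{B_i(h)-3\mathbb EB_i(h)\}\le\mathbb E\sup_h\sum_i\{B_i(h)-3B_i'(h)\}\le2\,\mathbb E\sup_h\sum_i(2\omega_i-1)B_i(h).$$

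Condition on the blocks and put $b=2\max_iB_i(F)$, which we may assume is positive. Apply the claim with $\mu=\sum_iB_i$ and $u=1/n$. It gives a $b$-net of at most $e^{2K}$ functions $f_1$. Replacing $|f-f_0|$ by $|f_1-f_0|$ changes the last sum by at most $3b$ and leaves at most $e^{5K}$ functions.

For each of these functions the block sums $a_i$ lie in $[0,b]$. Hence
$$\mathbb E_\omega\exp\Big\{\sum_i\frac{(2\omega_i-1)a_i}{2b}\Big\}\le\exp\Big\{\sum_i\Big(\frac{a_i^2}{2b^2}-\frac{a_i}{2b}\Big)\Big\}\le1.$$
By Jensen's inequality, the conditional expectation of the supremum is at most $2b\cdot5K+3b$. Now (6) follows from (3) and $\sum_i\mathbb EB_i(h)\le2\beta D/n$.

Since $|\mathbb G_n(f)-\mathbb G_n(f_0)|\le n^{-1/2}(\Xi+2D)$, Markov's inequality and (2) give
$$\mathbb P\big(\sup\nolimits_{\mathcal F}\mathbb G_n-\max\nolimits_{\mathcal F_0}\mathbb G_n>\delta\big)\le Cr.\tag{7}$$

### Step 3. Fixing the number of blocks

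Apply Bernstein's inequality with $x=6K$ to odd and even indices separately, and take a union bound. On an event $\mathcal E$ of probability at least $1-C/n$, we have $\max_{0\le i\le n}\ell_i\le C\log n$ and
$$\Big|\sum_{i\in I}(\ell_i-\beta)\Big|+\frac1D\Big|\sum_{i\in I}B_i(f^\circ)\Big|\le C\big(\sqrt{|I|K}+K\big)\tag{8}$$
for all intervals $I\subset\{1,\dots,n\}$ and all $f\in\mathcal F_0$.

Let $J=\min\{i:T_i\ge n\}\le n$ and $k=\lfloor n/\beta\rfloor$. Removing the initial block and completing the last one gives
$$\Big|\sqrt n\,\mathbb G_n(f)-\sum_{i=1}^JB_i(f^\circ)\Big|\le2\max_{0\le i\le n}B_i(\bar F).\tag{9}$$

On $\mathcal E$ we have $0\le T_J-n\le C\log n$ and $|T_J-\beta J|\le C\sqrt{nK}$. Hence $|J-k|\le C\sqrt{nK}$. By (8), replacing $J$ by $k$ in (9) costs at most $CDn^{1/4}K^{3/4}=C\sqrt n\,\delta$.

Put $W(f)=n^{-1/2}\sum_{i=1}^kB_i(f^\circ)$. By (2), (3) and Markov's inequality,
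$$\mathbb P\big(\max\nolimits_{\mathcal F_0}|\mathbb G_n-W|>C\delta\big)\le Cr.\tag{10}$$

### Step 4. Conclusion

Apply Proposition 5 to $\xi_i=n^{-1/2}(B_i(f^\circ))_{f\in\mathcal F_0}$, with $L=4K$ and $\sigma^2=\underline\sigma^2/\kappa$. By (3), $\Lambda\le CD^4/n$. The matrix $n\operatorname{Cov}W$ differs from $k\beta\Sigma$ by two lag-one covariances, and $|k\beta-n|\le\beta$. So $\Delta\le CD^2/n$, and
$$\rho\big(\max\nolimits_{\mathcal F_0}W,\,M_0\big)\le Cr.$$
Corollary 3, with (7) and (10), gives $\rho(\sup_{\mathcal F}\mathbb G_n,M_0)\le Cr$. Together with (5), this proves Theorem 1. ∎

## 4. The wild regenerative block bootstrap

Let $m=1$, and let $p$ and $\nu'$ be densities of $P$ and $\nu$, with $\nu'=0$ off $S$. Given the path, splitting cuts the links $(t,t+1)$ independently, with probabilities
$$q_t=\theta1_S(X_t)\,\nu'(X_{t+1})/p(X_t,X_{t+1}).$$
Approximate splitting [BC] uses the probabilities $\hat q_t\le1$ obtained by replacing $p$ with an estimator $\hat p$. Let $\hat B_i$ be the complete blocks between successive approximate cuts in $X_0,\dots,X_{n-1}$. With $\hat\pi f=n^{-1}\sum_{t<n}f(X_t)$ and independent standard normal $\zeta_i$, define
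$$\mathbb G_n^\zeta(f)=n^{-1/2}\sum_i\zeta_i\,\hat B_i(f-\hat\pi f).$$
Let $\rho^*$ be the Kolmogorov distance between the law of $\sup_{\mathcal F}G$ and the conditional law of $\sup_{\mathcal F}\mathbb G_n^\zeta$ given the path and the cuts.

As in [CC, Assumption 3.2], assume in addition that

- **(B)** $F\le D$, $\ \inf_S\nu'>0$, and $p,\hat p\le R$ on $S\times S$.

The bound $F\le D$ implies the two bounds on block sums in (A3), with $\kappa D$ in place of $D$. Put
$$q=\theta\inf_S\nu'/R,\qquad \varepsilon=\sup_{S\times S}|\hat p-p|.$$
As in [CC], let $N$ be the size of a smallest net $\mathcal F_*\subset\mathcal F$ of radius $n^{-1/2}\|B_1(\bar F)\|_2$ for the distance $\|B_1(f^\circ-g^\circ)\|_2$.

**Theorem 6.** *Under (A1)–(A3) and (B), with probability at least $1-Cr$,*
$$\rho^*\le C\{r\log^2n+\varepsilon D\log(eN)\},$$
*where $C$ depends only on $\kappa,\underline\sigma,q,R$.*

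The constant $R$ only fixes the units of $\varepsilon$, which enters through $\varepsilon/R$.

Theorem 3.4 of [CC] assumes $\mathbb E\varepsilon^2\le\theta'\alpha_n$ and $K\le n^{\underline c/2}$, and its growth condition implies $n^\gamma\ge n^{\underline c}D^2K$. Put $s=n^{-1/4+\gamma/2}$. Then $r\log^2(en)\le C_{\underline c}\,s$, and $\mathbb P(\varepsilon D>s)\le\theta'n^{1/2-\gamma}D^2\alpha_n$. So Theorem 6 gives
$$\rho^*\le Cs\log(eN)\quad\text{with probability at least}\quad1-C(s+n^{1/2-\gamma}D^2\alpha_n).$$
This implies their conclusion, which has a larger exponent $\overline\gamma>\gamma$ in $s$ and further nonnegative terms. We read their $\log N$ as $\log(eN)$, which matters only if $N=1$.

An entrywise comparison of covariances would give $\sqrt\varepsilon$ in place of $\varepsilon$. We show instead that estimating $p$ perturbs the covariance *relatively*, and use the following lemma. A related inequality, also proved by concavity under translations, is in [F].

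**Lemma 7.** *If $0\preceq\Gamma_0\preceq\Gamma_1\preceq(1+\eta)\Gamma_0$ and $\mathcal C$ is closed and convex, then $\mathcal N(0,\Gamma_1)(\mathcal C)\le\mathcal N(0,\Gamma_0)(\mathcal C)+\eta$.*

*Proof.* Assume $\eta<1$. Restrict to the common range and change coordinates so that $\Gamma_0=I$. Let $Z$ be standard normal and $H(x)=\mathbb P(Z+x\in\mathcal C)$. We may assume $H(0)>0$, since otherwise both probabilities vanish.

Convolutions of log-concave functions are log-concave [P]. Hence $H(x)\le H(0)e^{\langle v,x\rangle}$, where $v=\nabla\log H(0)=\mathbb E[Z\mid Z\in\mathcal C]$. By Jensen's inequality,
$$e^{\|v\|_2^2}\le\mathbb E[e^{\langle v,Z\rangle}\mid Z\in\mathcal C]\le e^{\|v\|_2^2/2}/H(0).$$
So, with $U\sim\mathcal N(0,\Gamma_1-I)$,
$$\mathcal N(0,\Gamma_1)(\mathcal C)=\mathbb EH(U)\le H(0)e^{\eta\|v\|_2^2/2}\le H(0)^{1-\eta}\le H(0)+\eta.\qquad∎$$

We also use the bounded differences inequality [BLM]. If a function of at most $n$ independent variables changes by at most $c$ when one variable changes, it is within $c\sqrt{nx/2}$ of its mean with probability at least $1-2e^{-x}$.

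*Proof of Theorem 6.* Keep the notation of Section 3. The bound is trivial unless $r\log^2n$ and $\varepsilon$ are below small constants.

A cut pattern $y$ divides $\{0,\dots,n-1\}$ into pieces. For $f,g\in\mathcal F_0$, define
$$\Gamma_y(f,g)=\frac1n\sum_{s,t<n}f^\circ(X_s)\,g^\circ(X_t)\,1\{s,t\text{ lie in the same piece}\}.$$
Let $Y$ and $\hat Y$ be the true and approximate patterns. Let $\Gamma$ and $\hat\Gamma$ be the conditional means of $\Gamma_Y$ and $\Gamma_{\hat Y}$ given the path. Let $\Gamma^*$ be the covariance of $\mathbb G_n^\zeta$ on $\mathcal F_0$ given the path and the cuts.

Call the link $(t,t+1)$ *eligible* if $X_t,X_{t+1}\in S$. On eligible links, $q_t,\hat q_t\in[q,1]$ and $|q_t-\hat q_t|\le\varepsilon/(qR)$. On the other links both probabilities vanish.

**Step 1: relative perturbation.** We show that, with $\eta=C\varepsilon$,
$$(1-\eta)\Gamma\preceq\hat\Gamma\preceq(1+\eta)\Gamma.\tag{11}$$
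Fix $v\in\mathbb R^{\mathcal F_0}$ and cut every eligible link. Let $a_j$ be the sum of $\sum_fv_ff^\circ(X_t)$ over the $j$-th resulting segment. Each segment is a piece of $Y$ with conditional probability at least $q^2$, so
$$n\,v^\top\Gamma v\ge q^2\sum_ja_j^2.$$
The probability that segments $j$ and $j+l$ lie in the same piece is a product of $l$ factors $1-q_t\le 1-q$. Replacing $q_t$ by $\hat q_t$ changes it by at most $l(1-q)^{l-1}\varepsilon/(qR)$, which is summable in $l$. Using $2|a_ja_{j+l}|\le a_j^2+a_{j+l}^2$, we get $n|v^\top(\hat\Gamma-\Gamma)v|\le C\varepsilon\sum_ja_j^2$. This proves (11).

**Step 2: fluctuations.** Let $\Delta=D^2(\log n)^4\sqrt{K/n}$. We show that, with probability at least $1-C/n$,
$$|\Gamma-\Sigma|+|\Gamma^*-\hat\Gamma|\le C\Delta.\tag{12}$$
This follows from three estimates, with a union bound over the at most $e^{6K}$ entries.

(a) On $\mathcal E$, every run of $C\log n$ consecutive links contains an eligible one. Condition on any path with this property. With probability at least $1-n^{-2}$, all pieces of both patterns have length at most $w=C\log^2n$. Restricting the sum defining $\Gamma_y$ to $|s-t|\le w$ changes nothing on that event, and changes the conditional means by at most $4D^2/n$. One cut changes the restricted version by at most $CD^2w^2/n$. Bounded differences gives $|\Gamma_Y-\Gamma|+|\Gamma_{\hat Y}-\hat\Gamma|\le C\Delta$.

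(b) On $\mathcal E$, the sums $n\Gamma_Y(f,g)$ and $\sum_{i=1}^kB_i(f^\circ)B_i(g^\circ)$ differ by at most $C\sqrt{nK}$ terms, each of size at most $CD^2\log^2n$. The second sum has i.i.d. terms with mean $\beta\Sigma(f,g)$. Multiplying them by $1\{\ell_i\le C\log n\}$ changes nothing on $\mathcal E$, and changes each mean by at most $CD^2/n$. Bounded differences gives $|\Gamma_Y-\Sigma|\le C\Delta$.

(c) The matrix $\Gamma^*$ is obtained from $\Gamma_{\hat Y}$ by dropping at most two end pieces and centering at $\hat\pi f$. On $\mathcal E$, (8), (9) and $F\le D$ give $|\hat\pi f-\pi f|\le CD\sqrt{K/n}$ for $f\in\mathcal F_0$. On the event in (a), the squared piece lengths sum to at most $wn$. Hence
$$|\Gamma^*-\Gamma_{\hat Y}|\le CD^2\big(w^2/n+w\sqrt{K/n}\big)\le C\Delta.$$

**Step 3: Gaussian comparison.** Write $M(\Gamma')$ for the maximum of a $\mathcal N(0,\Gamma')$ vector. Gaussian integration by parts shows that a centered Gaussian $W$ satisfies (1) with $b=0$ and $a$ equal to the entrywise covariance error. By (11) and (12), the diagonal of $\hat\Gamma$ is bounded below. So Lemma 4 gives
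$$\rho(M(\Gamma),M_0)+\rho(M(\Gamma^*),M(\hat\Gamma))\le CK\sqrt\Delta=Cr\log^2n.$$
Since $\eta\le1/2$, Lemma 7 and (11) give
$$\mathbb P\big(\sqrt{1+\eta}\,M(\Gamma)\le t\big)-4\eta\le\mathbb P\big(M(\hat\Gamma)\le t\big)\le\mathbb P\big(\sqrt{1-\eta}\,M(\Gamma)\le t\big)+4\eta.$$

Let $M_*=\max_{\mathcal F_*}G$. By (4) and Corollary 3, $\rho(M_*,M_0)\le Cr$. So in the last display we may replace $M(\Gamma)$ by $M_*$ at a cost of $Cr\log^2n$.

Put $L_*=\log(eN)$. By Lemma 2, the density $p_*$ of $M_*$ is at most $C\sqrt{L_*}$. It is also at most $\sum_j\sigma_j^{-1}\varphi(t/\sigma_j)$, where $\sigma_j\le CD$ are the standard deviations of the coordinates. Use the first bound for $|t|\le2\sqrt{L_*}\max_j\sigma_j$ and the second otherwise. This gives $|t|\,p_*(t)\le CDL_*$, and therefore
$$\rho\big(\sqrt{1\pm\eta}\,M_*,\,M_*\big)\le C\eta DL_*.$$
Altogether,
$$\rho(M(\Gamma^*),M_0)\le C\{r\log^2n+\varepsilon DL_*\}.$$

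**Step 4: removing the net.** Directly from the definition,
$$|\mathbb G_n^\zeta(f)-\mathbb G_n^\zeta(f_0)|\le2n^{-1/2}\,\Xi\,\max_{i\le n}|\zeta_i|.$$
By (2) and (6), $\Xi\le\sqrt n\,\delta$ with probability at least $1-Cr$. On that event, the right side is at most $C\delta\sqrt{\log n}$ with conditional probability at least $1-1/n$. Corollary 3 and (5) finish the proof. ∎

**Remark.** One may also condition on $X_0,\dots,X_{n-1}$ alone, averaging over the cuts. The variable $\Xi$ depends only on these observations. The other exceptional events have total probability at most $C/n$. Their conditional probability is therefore at most $n^{-1/2}$, outside an event of probability $Cn^{-1/2}$. By convexity of the Kolmogorov distance, Theorem 6 then holds with $\varepsilon$ replaced by its conditional mean, whose second moment is no larger.
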